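\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[On continuity equations with arbitrary reference measure]
{On continuity equations in infinite dimensions with arbitrary reference measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a probability measure on $\R^\infty$. A.~V.~Kolesnikov and
M.~R\"ockner proved that the equation
$$
\dot\rho+\dv_\nu(\rho\cdot b)=0,\qquad \rho|_{t=0}=\rho_0,
$$
has a weak solution on a short time interval if $\rho_0$ is sufficiently
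integrable,
$$
b_i\in L^p(\nu),\ p>1,\qquad
\exp\bigl(\varepsilon(\dv_\nu b)_-\bigr)\in L^1(\nu),
$$
and $\nu$ satisfies certain differentiability and nondegeneracy conditions.
We derive this theorem from one elementary inequality for test functions and
the Hahn--Banach theorem. The proof uses no transportation of measures, no
flows and no approximation of $b$. It applies to every probability measure
$\nu$ and gives an explicit existence time with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the continuity equation
\begin{equation}\label{main-eq}
\dot\rho+\dv_\nu(\rho\cdot b)=0,\qquad \rho(0,\cdot)=\rho_0,
\end{equation}
where $\nu$ is a Borel probability measure on $\R^\infty$ and
$b=(b_i):\R^\infty\to\R^\infty$ is a Borel vector field. The equation describes
measures $\rho_t\cdot\nu$ carried along by $b$. We ask when it has a solution
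whose densities $\rho_t$ stay bounded in $L^q(\nu)$.

For Lebesgue measure on $\R^d$ the theory goes back to DiPerna and Lions
\cite{DPL}. In infinite dimensions, flows of vector fields with exponentially
integrable divergence were studied by Cruzeiro \cite{Cr} and by Bogachev and
Mayer-Wolf \cite{BW}. Ambrosio and Figalli \cite{AF} solved (\ref{main-eq}) for
Gaussian $\nu$. The main existence theorem of Kolesnikov and R\"ockner
\cite[Theorem 5.1]{KR} covers measures whose logarithmic derivatives have all
moments and whose finite-dimensional densities have reciprocals locally
integrable in every power. Its proof has three parts. The Gaussian case is
solved by finite-dimensional flows and compactness; Sobolev estimates are proved
for the triangular mapping of $\nu$ to a Gaussian measure; and the solution is
carried back by the inverse mapping.

Other existence results rest on approximation as well. Ambrosio and Trevisan
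\cite{AT} use vanishing viscosity in spaces with a Dirichlet form, and need an
$L^\infty$ bound on the negative part of the divergence. Da Prato, Flandoli and
R\"ockner \cite{DFR} allow unbounded divergence and data of finite entropy. They
work with bounded time-dependent fields admitting suitable smooth
approximations, and with measures having exponentially integrable logarithmic
derivatives.

We give a direct proof of the theorem of Kolesnikov and R\"ockner, in which
both of their conditions on $\nu$ become unnecessary. The key estimate involves
only test functions. If $u(t,x)$ is a bounded cylindrical function with bounded
continuous derivatives, $1\le s<r<\infty$, and $u$ vanishes at time
$T=\varepsilon\log(r/s)$, then
$$
\|u(0,\cdot)_+\|_{s}\le
\Bigl(\int e^{-\varepsilon\dv_\nu b}\,d\nu\Bigr)^{\frac1s-\frac1r}
\int_0^T\bigl\|\bigl(-\dot u-\langle b,\nabla u\rangle\bigr)_+\bigr\|_{r}\,dt .
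$$
To prove it we differentiate the norm of $u_+$ in $L^{a(t)}(\nu)$, where
$a(t)=se^{t/\varepsilon}$. The growth of the exponent produces an entropy term,
which absorbs the divergence by Jensen's inequality. The Hahn--Banach theorem
then produces a solution, and the positive parts in the estimate make this
solution nonnegative.

Both devices are classical. Differentiation of a norm with a moving exponent is
the method of Gross \cite{Gr} for hypercontractivity. Deducing existence from an
estimate for the adjoint operator is standard for linear hyperbolic equations;
see Friedrichs \cite{Fr} and H\"ormander \cite[Section 23.1]{Ho}. The estimate
itself is a dual counterpart of the density bounds for flows in \cite{Cr},
\cite{AF}. The closest bound we know is that of Clop, Jiang, Mateu and Orobitg
\cite[Section 3]{CJMO} for smooth flows on $\R^d$ with Gaussian measure, where
the dual exponent also grows exponentially in time. Our contribution is to
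prove the estimate on test functions, where neither a flow nor any regularity of
$\nu$ is needed, and to observe that this suffices for existence.

Section 2 contains the definitions, Section 3 the key estimate, and Section 4 the
existence theorem and an example of its sharpness. No result of the works cited
above is used in the proofs. The uniqueness theorems of \cite{KR} are separate
statements under further hypotheses on $b$, and we do not treat them.

\medskip
{\bf Notations:} We write $\|\cdot\|_p$ for the norm of $L^p(\nu)$ and $p^*$ for
the exponent conjugate to $p$, with $\infty^*=1$. We set $f_\pm=\max(\pm f,0)$
and $0\log0=0$. For a function of $(t,x)$, a dot denotes the time derivative and
$f_t=f(t,\cdot)$.

\section{Solutions and test functions}

As in \cite{KR}, let $\mathcal C$ be the linear span of the functions
$\varphi(x_1,\dots,x_n)$ with $\varphi\in C_0^\infty(\R^n)$, $n\ge1$. Let
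$\mathcal C_b^1\supset\mathcal C$ be the space of the functions
$\varphi(x_1,\dots,x_n)$ with $\varphi\in C^1_b(\R^n)$, $n\ge 1$, that is,
$\varphi$ and $\nabla\varphi$ are bounded and continuous. For
$\varphi\in\mathcal C^1_b$ the sum
$$
\partial_b\varphi=\langle b,\nabla\varphi\rangle
=\sum_i b_i\,\partial_{x_i}\varphi
$$
is finite. Recall that for $1\le r<\infty$ the space $L^r(\nu)$ is separable and
$\mathcal C$ is dense in it, whatever the probability measure $\nu$.

A field $b$ with components in $L^1(\nu)$ has divergence $\dv_\nu b\in L^1(\nu)$
if
\begin{equation}\label{div-def}
\int\partial_b\varphi\,d\nu=-\int\varphi\,\dv_\nu b\,d\nu
\qquad\text{for all }\varphi\in\mathcal C .
\end{equation}

\begin{definition}[{\cite[Section 2]{KR}}]
A family $(\rho_t)_{0\le t\le T}$ in $L^1(\nu)$ solves (\ref{main-eq}) on $[0,T]$
if, for all $\varphi\in\mathcal C$ and all $t\in[0,T]$, the integrals below exist
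and
\begin{equation}\label{weak}
\int\varphi\,\rho_t\,d\nu=\int\varphi\,\rho_0\,d\nu
+\int_0^t\!\!\int\partial_b\varphi\,\rho_\tau\,d\nu\,d\tau .
\end{equation}
\end{definition}

\begin{lemma}\label{core}
Identity (\ref{div-def}) extends to all $\varphi\in\mathcal C_b^1$. In
particular, for every $\varepsilon>0$,
\begin{equation}\label{M}
M:=\int e^{-\varepsilon\dv_\nu b}\,d\nu\ \ge\ 1 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\varphi\in C_b^1(\R^n)$, put $\varphi_k=\chi(\cdot/k)\,(\varphi*\theta_k)$,
where $\chi\in C_0^\infty(\R^n)$ equals $1$ near the origin and $\theta_k$ are
standard mollifiers. Then $\varphi_k\in\mathcal C$, and $\varphi_k\to\varphi$,
$\nabla\varphi_k\to\nabla\varphi$ boundedly and at every point. The first claim
follows by dominated convergence. Taking $\varphi=1$ gives
$\int\dv_\nu b\,d\nu=0$, and (\ref{M}) follows from Jensen's inequality.
\end{proof}

Note that $M<\infty$ if and only if
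$\exp(\varepsilon(\dv_\nu b)_-)\in L^1(\nu)$.

\section{An estimate for the transport operator}

Given $T>0$, let $\mathcal U$ be the linear space of the functions
$u(t,x_1,\dots,x_n)$ with $u\in C_b^1([0,T]\times\R^n)$, $n\ge1$, and $u_T=0$.
For $u\in\mathcal U$ set
$$
Lu=-\dot u-\partial_b u .
$$

\begin{proposition}\label{key}
Let $1\le s<r<\infty$, $\varepsilon>0$ and $T=\varepsilon\log(r/s)$. Assume that
$b_i\in L^r(\nu)$ for all $i$, that $b$ has divergence $\dv_\nu b\in L^1(\nu)$,
and that $M<\infty$. Then for every $u\in\mathcal U$
\begin{equation}\label{key-est}
\|(u_0)_+\|_s\le M^{\frac1s-\frac1r}\int_0^T\|(Lu)_+(t,\cdot)\|_r\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Set $g=\dv_\nu b$, $h(t)=\|(Lu)_+(t,\cdot)\|_r$, and
$$
a(t)=se^{t/\varepsilon},\qquad v=(u_+)^{a(t)},\qquad F(t)=\int v_t\,d\nu .
$$
Thus $\dot a=a/\varepsilon$, and $1<a(t)\le r$ for $0<t\le T$. The function $v$ is
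bounded and continuous, and for $t>0$ it has bounded continuous first
derivatives. Hence $F$ is continuous on $[0,T]$ and continuously differentiable
on $(0,T)$. By the chain rule,
$$
\dot v+\partial_b v=\frac1\varepsilon\,v\log v-a\,(u_+)^{a-1}Lu .
$$
Integrating in $x$ and applying Lemma \ref{core} to $v_t$, we obtain
\begin{equation}\label{Fdot}
\dot F=\frac1\varepsilon\int v\,(\log v+\varepsilon g)\,d\nu
-a\int (u_+)^{a-1}Lu\,d\nu .
\end{equation}

Let $t\in(0,T)$ be such that $F(t)>0$. Jensen's inequality for the probability
measure $(v/F)\cdot\nu$ gives
$$
-\frac1F\int v\,(\log v+\varepsilon g)\,d\nu
=\int_{\{v>0\}}\log\Bigl(\frac{e^{-\varepsilon g}}{v}\Bigr)\frac vF\,d\nu
\le\log\frac MF .
$$
By H\"older's inequality and $a\le r$, the last integral in (\ref{Fdot}) is at
most $F^{1-1/a}h$. Therefore
$$
\dot F\ge\frac1\varepsilon\,F\log\frac FM-a\,F^{1-1/a}h .
$$
For the function $N=(F/M)^{1/a}$ the logarithmic term cancels:
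$$
\dot N=N\Bigl(\frac{\dot F}{aF}-\frac1{\varepsilon a}\log\frac FM\Bigr)
\ge-M^{-1/a}h\ge-M^{-1/r}h ,
$$
where the last step uses $M\ge1$.

If $F(0)=0$, there is nothing to prove. Otherwise we integrate this inequality
from $0$ to the first zero of $F$, which exists because $F(T)=0$. We get
$$
M^{-1/s}\|(u_0)_+\|_s=N(0)\le M^{-1/r}\int_0^Th\,dt ,
$$
which is (\ref{key-est}).
\end{proof}

\section{Existence}

\begin{theorem}\label{exist}
Let $\nu$ be any Borel probability measure on $\R^\infty$ and let
$1<q<q_0\le\infty$. Assume that
\begin{itemize}
\item[1)] $b_i\in L^{q^*}(\nu)$ for all $i$;
\item[2)] $b$ has divergence $\dv_\nu b\in L^1(\nu)$, and
$M=\int e^{-\varepsilon\dv_\nu b}\,d\nu<\infty$ for some $\varepsilon>0$.
\end{itemize}
Then for every nonnegative $\rho_0\in L^{q_0}(\nu)$ equation (\ref{main-eq}) has
a solution on $[0,T]$, where
$$
T=\varepsilon\log\frac{q^*}{q_0^*},
$$
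such that for every $t\in[0,T]$
$$
\rho_t\ge0,\qquad\int\rho_t\,d\nu=\int\rho_0\,d\nu,\qquad
\|\rho_t\|_q\le M^{\frac1q-\frac1{q_0}}\|\rho_0\|_{q_0}.
$$
\end{theorem}

\begin{proof}
Set $r=q^*$, $s=q_0^*$ and $K=M^{\frac1q-\frac1{q_0}}\|\rho_0\|_{q_0}$. Note that
$\frac1s-\frac1r=\frac1q-\frac1{q_0}$. Equip $Q=[0,T]\times\R^\infty$ with the
measure $dt\otimes\nu$. By assumption 1), $L$ maps $\mathcal U$ into $L^r(Q)$.

\smallskip
{\bf Step 1: a solution in space-time.}
The functional
$$
P(f)=K\int_0^T\|f_+(t,\cdot)\|_r\,dt,\qquad f\in L^r(Q),
$$
is sublinear, and $P(f)\le KT^{1/q}\|f\|_{L^r(Q)}$. Since $\rho_0\ge0$, H\"older's
inequality and Proposition \ref{key} give
$$
\int u_0\,\rho_0\,d\nu\le\|\rho_0\|_{q_0}\|(u_0)_+\|_s\le P(Lu),
\qquad u\in\mathcal U .
$$
Applying this to $\pm u$, we see that the left-hand side vanishes if $Lu=0$
almost everywhere. Hence
$$
\Lambda(Lu)=\int u_0\,\rho_0\,d\nu
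$$
defines a linear functional on $L(\mathcal U)$ with $\Lambda\le P$. By the
Hahn--Banach theorem it extends to a linear functional on $L^r(Q)$, still with
$\Lambda\le P$. The extension is bounded, so there is $\sigma\in L^q(Q)$ such that
$\Lambda(f)=\int_0^T\!\int f\sigma\,d\nu\,dt$ for all $f\in L^r(Q)$.

\smallskip
{\bf Step 2: the densities at each time.}
For $\varphi\in\mathcal C^1_b$ put
$$
\ell_t(\varphi)=\int\varphi\,\rho_0\,d\nu
+\int_0^t\!\!\int\partial_b\varphi\,\sigma_\tau\,d\nu\,d\tau .
$$
This is linear in $\varphi$ and continuous in $t$. Take $\psi\in C([0,T])$ and set
$\Psi(t)=\int_t^T\psi\,d\tau$. Then $u=\Psi\varphi$ belongs to $\mathcal U$, and
$\psi\varphi=Lu+\Psi\,\partial_b\varphi$. By Fubini's theorem,
\begin{equation}\label{ident}
\Lambda(\psi\varphi)
=\Psi(0)\int\varphi\,\rho_0\,d\nu
+\int_0^T\Psi(\tau)\int\partial_b\varphi\,\sigma_\tau\,d\nu\,d\tau
=\int_0^T\psi(t)\,\ell_t(\varphi)\,dt .
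\end{equation}
For $\psi\ge0$ the left-hand side is at most
$P(\psi\varphi)=K\|\varphi_+\|_r\int_0^T\psi\,dt$. Since $\ell_t(\varphi)$ is
continuous in $t$, it follows that
$$
\ell_t(\varphi)\le K\|\varphi_+\|_r\qquad\text{for every }t\in[0,T].
$$
In particular $|\ell_t(\varphi)|\le K\|\varphi\|_r$. As $\mathcal C_b^1$ is dense
in $L^r(\nu)$, there is a unique $\rho_t\in L^q(\nu)$ with
$\ell_t(\varphi)=\int\varphi\,\rho_t\,d\nu$, and $\|\rho_t\|_q\le K$. For $t=0$
this is the given initial datum. The bound
$\int\varphi\,\rho_t\,d\nu\le K\|\varphi_+\|_r$ extends by continuity to all
$\varphi\in L^r(\nu)$, and taking $\varphi\le0$ shows that $\rho_t\ge0$. Taking
$\varphi=1$ in the definition of $\ell_t$ gives
$\int\rho_t\,d\nu=\int\rho_0\,d\nu$.

Finally, since $\psi$ in (\ref{ident}) is arbitrary, each
$\varphi\in\mathcal C^1_b$ satisfies
$\int\varphi\,\sigma_t\,d\nu=\int\varphi\,\rho_t\,d\nu$ for almost all $t$. Letting
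$\varphi$ run through a countable set dense in $L^r(\nu)$, we find that
$\sigma_t=\rho_t$ in $L^q(\nu)$ for almost all $t$. So we may replace
$\sigma_\tau$ by $\rho_\tau$ in the definition of $\ell_t$, which then becomes
(\ref{weak}).
\end{proof}

We now deduce \cite[Theorem 5.1]{KR}, in the notation used there.

\begin{corollary}\label{KRcor}
Let $\nu$ be a Borel probability measure on $\R^\infty$. Assume that
$b_i\in L^p(\nu)$ for some $p>1$ and all $i$, and that $b$ has a divergence with
$\exp(\varepsilon(\dv_\nu b)_-)\in L^1(\nu)$ for some $\varepsilon>0$. Let
$q'>\tilde q>p^*$ and $t_0=\varepsilon\log\bigl(\tilde q^{\,*}/(q')^*\bigr)>0$.
Then for every $\rho_0\in L^{q'}(\nu)$ equation (\ref{main-eq}) has a solution on
$[0,t_0]$ with
$$
\sup_{0\le t\le t_0}\|\rho_t\|_{\tilde q}<\infty .
$$
If $\rho_0$ is a probability density, then so is every $\rho_t$.
\end{corollary}

\begin{proof}
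Since $\tilde q^{\,*}<p$, Theorem \ref{exist} applies with $q=\tilde q$ and
$q_0=q'$. If $\rho_0$ takes negative values, apply it to $(\rho_0)_+$ and
$(\rho_0)_-$ and subtract the two solutions.
\end{proof}

\begin{remark}
In \cite[Theorem 5.1]{KR} it is assumed in addition that the logarithmic
derivatives $\beta_i$ of $\nu$ belong to every $L^m(\nu)$, $m<\infty$, and that
the reciprocals of the Lebesgue densities of the finite-dimensional projections
of $\nu$ are locally integrable in every power. In Corollary \ref{KRcor} neither
the logarithmic derivatives nor these densities need exist. For $p<\infty$ the
same proof also allows the endpoint $\tilde q=p^*$.
\end{remark}

\begin{example}
The time $T$ in Theorem \ref{exist} cannot be replaced by $cT$ with a constant
$c>1$. Let $\nu$ be the product of standard Gaussian measures and
$b(x)=(x_1,0,0,\dots)$. Then $\dv_\nu b=1-x_1^2$, so every $\varepsilon<\frac12$
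is admissible. The density
$$
k_\alpha(x_1)=\alpha^{-1/2}\exp\Bigl(\Bigl(1-\frac1\alpha\Bigr)\frac{x_1^2}2\Bigr)
$$
of $\mathcal N(0,\alpha)$ with respect to $\mathcal N(0,1)$ belongs to $L^q(\nu)$,
$1<q<\infty$, exactly when $\alpha<q^*$, and it is bounded when $\alpha\le1$. Take
$\rho_0=k_\alpha$ with $\alpha<q_0^*$, so that $\rho_0\in L^{q_0}(\nu)$.

Let $\rho$ be any solution bounded in $L^q(\nu)$. By the approximation in Lemma
\ref{core}, identity (\ref{weak}) holds on $\mathcal C_b^1$, and $\rho_t$ is weakly
continuous in $L^q(\nu)$. Hence $f(t,\xi)=\int e^{i\xi x_1}\rho_t\,d\nu$ is a $C^1$
solution of $\dot f=\xi\,\partial_\xi f$, so $f(t,\xi)=f(0,e^t\xi)$. This means
that the conditional expectation of $\rho_t$ given $x_1$ is $k_{\alpha e^{2t}}$.
It belongs to $L^q(\nu)$, which forces $\alpha e^{2t}<q^*$. Since $\alpha$ may be
arbitrarily close to $q_0^*$, no time greater than $\frac12\log(q^*/q_0^*)$ works
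for all initial data, whereas Theorem \ref{exist} gives every smaller time.
\end{example}

\end{document}
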